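\documentclass[reqno,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\so}{\mathbf s}
\newcommand{\ta}{\mathbf t}
\newcommand{\C}{\mathsf C}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{\mathcal L}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title[Atiyah classes and linearization]{Atiyah classes and linearization of double groupoids and Poisson groupoids}
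\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A22, 53C05, 53D17, 58H05}
\keywords{Atiyah classes, Lie groupoids, double groupoids, Poisson groupoids, linearization}

\begin{document}

\begin{abstract}
Laurent-Gengoux and Voglaire proved that the Atiyah class of a closed wide subgroupoid $\bA\subset\bL$ vanishes exactly when the action of $\bA$ on $\bL/\bA$ is linearizable. We extend this theorem to all double Lie groupoids and LA-groupoids, and in particular to subgroupoids that are not closed and to morphisms that are not injective. We also show that equivariance is not needed in the converse: the class vanishes as soon as the space of composable pairs is linearizable.

It follows that a Poisson groupoid with vanishing Atiyah class is linearizable around its units. This answers a question of the same authors and applies to the dual of every exact Lie bialgebroid. For the Poisson groupoid $M\times\ol M$ the condition is also necessary. In general it is not, and we construct Poisson--Lie groups that are linearizable to any prescribed order without being linearizable.
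\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariant affine connections on a homogeneous space were described by Wang \cite{Wang}, and their existence is governed by one cohomology class of degree one. Chen, Sti\'enon and Xu \cite{CSX} defined this \emph{Atiyah class} for inclusions of Lie algebroids, and Calaque \cite{Cal} showed that it obstructs a Poincar\'e--Birkhoff--Witt theorem. Laurent-Gengoux and Voglaire \cite{LV} found the geometry behind this result. For a \emph{Lie groupoid pair}, that is, a Lie groupoid $\bL\toto M$ with a closed wide Lie subgroupoid $\bA$, they proved that the Atiyah class vanishes if and only if the $\bA$-action on $\bL/\bA$ is linearizable around $M$ \cite[Theorem 6.1]{LV}.

Formal analogues of that theorem are now known for Lie algebroid pairs, dg manifolds and dg Lie algebroids \cite{LSX,SSX,BSSX}. Our subject is the smooth statement. We work with Lie groupoids $\Omega\toto X$ in the category of Lie groupoids or of Lie algebroids, namely double Lie groupoids and LA-groupoids \cite{Mac92}. Three families should be kept in mind.
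\begin{enumerate}
\item \emph{Morphisms.} Any base-preserving morphism $\varphi:\bA\to\bL$ of Lie groupoids defines a double Lie groupoid $\Omega_\varphi\toto\bA$.
\item \emph{Poisson groupoids.} The cotangent bundle of a Poisson groupoid is an LA-groupoid.
\item \emph{Pair groupoids.} For any Lie groupoid or Lie algebroid $X$, one can take $\Omega=X\times X$.
\end{enumerate}
Each $\Omega$ has an Atiyah class $\alpha(\Omega)$, defined in Section~\ref{sec:atiyah}. Our main result is the following (see Theorem~\ref{thm:main}).

\begin{thm*}
For a double Lie groupoid or an LA-groupoid $\Omega\toto X$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item the Atiyah class of $\Omega$ vanishes;
\item the Lie algebroid of $\Omega\toto X$ has a multiplicative spray;
\item $\Omega$ has a linearization around $X$ that preserves the source map to $X$;
\item $\Omega\times_X\Omega$ is linearizable around $X$.
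\end{enumerate}
\end{thm*}

For the inclusion of a closed wide subgroupoid, the equivalence of (1) and (3) gives back the theorem of \cite{LV} (see Section~\ref{sec:morphisms}). As there, the linearization is an exponential map. Condition (4) involves no compatibility with the source map, and it sharpens the converse even for Lie groupoid pairs (see Theorem~\ref{thm:pairs}).

\begin{thm*}
A Lie groupoid pair has vanishing Atiyah class if and only if the action groupoid $\bA\ltimes(\bL/\bA\times_M\bL/\bA)$ is linearizable around $\bA$ as an abstract Lie groupoid.
\end{thm*}

One factor $\bL/\bA$ would not be enough (Example~\ref{ex:one}).

We then turn to Poisson structures. It is asked in \cite[Section 8.1]{LV} whether the vanishing of the Atiyah class of a Lie bialgebra $(\g,\g^*)$ implies that the Poisson structure of $G^*$ is linearizable. We answer this positively, for all Lie bialgebroids (see Theorem~\ref{thm:poisson}).

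\begin{thm*}
Let $(A,A^*)$ be a Lie bialgebroid with vanishing Atiyah class. Every Poisson groupoid integrating $A^*$ is linearizable around its units. The class vanishes whenever $(A,A^*)$ is exact.
\end{thm*}

Alekseev and Meinrenken \cite{AM} proved linearizability for exact (coboundary) bialgebras, and Smilde \cite{Sm} for triangular bialgebroids. Both are special cases. The passage from the cotangent algebroid to the Poisson structure adapts an argument of Meinrenken \cite[Sections 4.1 and 4.5]{Mei}. Around Poisson submanifolds this passage is due to Fernandes and M\u{a}rcu\c{t} \cite[Section 8]{FM}, so the case of bialgebras can also be obtained by combining \cite{LV} with \cite{FM}. The units of a Poisson groupoid, however, are in general only coisotropic.

For a Poisson manifold $(M,\pi)$, let $\ol M=(M,-\pi)$. Smilde \cite{Sm} showed that $M\times\ol M$ is linearizable around the diagonal when $\pi$ is of cosymplectic type, and that linearizability forces $\pi$ to be regular. We obtain an exact criterion (see Theorem~\ref{thm:product}).

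\begin{thm*}
The Poisson manifold $M\times\ol M$ is linearizable around the diagonal if and only if the Atiyah class of the bialgebroid $(T^*M,TM)$ vanishes.
\end{thm*}

One would like the same equivalence for all Poisson groupoids, or at least a fixed number of obstructions. Neither holds. Example~\ref{ex:four} is a linearizable Poisson--Lie group with nonzero Atiyah class. Bahayou \cite{Bah} recently studied a class of Poisson--Lie groups in which the first obstruction has degree three or five. In general this degree is unbounded (see Theorem~\ref{thm:order}).

\begin{thm*}
For every $k$ there is a Poisson--Lie group that is linearizable through degree $k$ at the unit and is not linearizable.
\end{thm*}

All our linearizations are germs along the units. They cannot always be extended to invariant neighbourhoods (Example~\ref{ex:invariant}).

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:atiyah} defines the Atiyah class. The main theorem is proved in Section~\ref{sec:main}. It is applied to morphisms of Lie groupoids in Section~\ref{sec:morphisms} and to Poisson groupoids in Section~\ref{sec:poisson}. Section~\ref{sec:examples} contains the examples.

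\section{Preliminaries}\label{sec:prelim}

\subsection{Lie groupoids and Lie algebroids}

Manifolds, including those of arrows, are Hausdorff. To treat both cases at once, we let $\C$ be either the category of Lie groupoids or that of Lie algebroids. An object and its total space (the arrows, or the vector bundle) are denoted by the same letter. The tangent bundle $TX$ of an object is again an object. A vector field $Z$ on $X$ is \emph{multiplicative} if $Z:X\to TX$ is a morphism. We use the following standard facts, see \cite{Mac05,MX98,BCH}.
\begin{enumerate}[label=(P\arabic*)]
\item The fibre product of two morphisms, one of which is a submersion of total spaces, is an object.
\item The tangent map of a morphism is a morphism. So are the projection, zero section, addition and scalar multiplications of $TX\to X$.
\item If $f_t:Y\to X$ is a smooth family of maps that are morphisms for $t\neq0$, then $f_0$ and the derivatives $\dot f_t:Y\to TX$ are morphisms.
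\item The time-$t$ flow of a multiplicative vector field is a morphism, defined on an open subobject.
\end{enumerate}
The product in a tangent groupoid is written $\bullet$.

We also use germs of morphisms along a closed subobject $Y\subset W$. For groupoids, these are germs along $Y$ of smooth maps that respect the structure maps, the product being tested near the composable pairs of $Y$. For algebroids, they are morphisms defined over a neighbourhood of the base of $Y$.

A Lie algebroid $X$ is the same as a graded manifold $X[1]$, with functions $\Gamma(\wedge X^*)$, together with a homological vector field $Q$. Linear vector fields on $X$ are vector fields of degree $0$ on $X[1]$. Such a field is multiplicative if and only if it commutes with $Q$.

\subsection{Euler-like vector fields}

Let $Y\subset W$ be a closed submanifold with normal bundle $\nu(W,Y)$. A \emph{tubular neighbourhood} is a germ along $Y$ of diffeomorphism $\nu(W,Y)\to W$ that induces the identity on $Y$ and on the normal bundle. A vector field $E$ defined near $Y$ is \emph{Euler-like} if it vanishes on $Y$ and its derivative $N_E\in\operatorname{End}(TW|_Y)$ induces the identity on $\nu(W,Y)$. Equivalently, $N_E$ is a projector with kernel $TY$. Affine combinations of Euler-like vector fields are Euler-like.

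\begin{thm}[{\cite{BLM}, \cite[Theorem 3.2]{Mei}}]\label{thm:euler}
An Euler-like vector field $E$ determines a unique tubular neighbourhood $\psi_E$ that takes the Euler vector field of $\nu(W,Y)$ to $E$. If a map $f:(W,Y)\to(W',Y')$ relates the Euler-like fields $E$ and $E'$, then $f\circ\psi_E=\psi_{E'}\circ\nu(f)$.
\end{thm}

The derivative of $\psi_E$ sends the fibres of $\nu(W,Y)$ onto those of $\operatorname{im}N_E$.

If $Y$ is a subobject of $W$, then $\nu(W,Y)$ is an object whose scalar multiplications over $Y$ are morphisms. A \emph{linearization} of $W$ around $Y$ is a tubular neighbourhood that is a germ of morphism. The next lemma is essentially contained in \cite{BLM,Mei}.

\begin{lem}\label{lem:euler}
If $E$ is a germ of multiplicative Euler-like vector field along $Y$, then $\psi_E$ is a linearization. Every linearization arises in this way.
\end{lem}

\begin{proof}
For groupoids, apply the naturality in Theorem~\ref{thm:euler} to the structure maps. For algebroids, apply it to the scalar multiplications of $W$, which shows that $\psi_E$ is a vector bundle map. The Lie algebroid structure transported by $\psi_E$ is invariant under the Euler flow. It therefore equals its limit under rescaling, which is the structure of $\nu(W,Y)$. Conversely, the Euler vector field of $\nu(W,Y)$ is multiplicative by (P3).
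\end{proof}

\subsection{Double structures}

A \emph{double structure} is a Lie groupoid $\Omega\toto X$ in which $\Omega$ and $X$ are objects of $\C$ and all structure maps are morphisms. No condition on the double source map is needed. We reserve $\so$ and $\ta$ for the source and target of $\Omega\toto X$.

Let $q:D\to X$ be the Lie algebroid of this groupoid, so that $D=\ker T\so|_X\cong\nu(\Omega,X)$. By (P1) and (P2), $D$ and $\ker T\so$ are objects. The following maps are morphisms: the projection $q$, the scalar multiplications $m_\lambda$ of $D\to X$, the anchor $\rho=T\ta:D\to TX$, and the Maurer--Cartan form
\[
\tau:\ker T\so\to D,\qquad \tau(v)=v\bullet 0_{g^{-1}}\quad(v\in T_g\Omega).
\]
We write $B$ for the base of the object $D$, and $\Omega_2=\Omega\times^{\so,\so}_X\Omega$. The latter is isomorphic to the space of composable pairs.

\section{The Atiyah class}\label{sec:atiyah}

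A vector field $S$ on $D$ is \emph{quadratic} if $S\circ m_\lambda=\lambda\,Tm_\lambda\circ S$ for all $\lambda$. It is a \emph{spray} if, in addition, $Tq\circ S=\rho$.

Let $(C^\bullet(D),\delta)$ be the deformation complex of the object $D$ \cite{CM,CMS}, graded so that the $0$-cocycles are the multiplicative vector fields. For algebroids, it consists of the vector fields on $D[1]$, with $\delta=[Q,\cdot]$. For groupoids, $C^0(D)$ consists of the vector fields that are projectable under the source map $D\to B$, and
\[
(\delta Z)(d,d')=Z(d)-Z(dd')\bullet Z(d')^{-1}.
\]
Since $q$ and the $m_\lambda$ are morphisms, the cochains that are quadratic and tangent to the fibres of $q$ form a subcomplex $K^\bullet$.

\begin{prop}\label{prop:class}
\begin{enumerate}
\item There exist sprays in $C^0(D)$.
\item For any such spray $S$, the cocycle $\delta S$ lies in $K^1$, and its class in $H^1(K)$ is independent of $S$.
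\item This class is zero if and only if there exists a multiplicative spray.
\end{enumerate}
\end{prop}

\begin{proof}
For algebroids, take the horizontal lift of $\rho$ for a connection on the graded vector bundle $D[1]\to X[1]$. For groupoids, the source map $D\to B$ is linear and is a submersion, hence is fibrewise surjective. Choose connections on $D$ and $B$ for which it is parallel, and again take the horizontal lift of $\rho$. This proves the first item.

The cochain $\delta S$ is quadratic because $S$ is. It is vertical because $Tq\circ S=\rho$ is a morphism. The sprays in $C^0(D)$ form an affine space over $K^0$, and the remaining assertions follow.
\end{proof}

\begin{defn}
The \emph{Atiyah class} of $\Omega$ is $\alpha(\Omega)=[\delta S]\in H^1(K)$.
\end{defn}

\begin{rmk}\label{rmk:known}
This class has precedents. For LA-groupoids, $D[1]\to X[1]$ is a dg Lie algebroid, and $\alpha(\Omega)$ is a version for sprays of its Atiyah class in the sense of Mehta, Sti\'enon and Xu \cite{MSX}. See \cite{BV,Liao} for the relation of that class to Lie algebroid pairs. For $\Omega=X\times X$ we have $D=TX$. Multiplicative sprays are then the geodesic sprays of the multiplicative, or infinitesimally multiplicative, connections studied by Pugliese, Sparano and Vitagliano \cite{PSV}.
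\end{rmk}

\section{The linearization theorem}\label{sec:main}

\begin{thm}\label{thm:main}
For a double structure $\Omega\toto X$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\alpha(\Omega)=0$;
\item there is a multiplicative spray on $D$;
\item there is a linearization $\psi:D\to\Omega$ around $X$ with $\so\circ\psi=q$;
\item $\Omega_2$ is linearizable around $X$.
\end{enumerate}
\end{thm}

Conditions (1) and (2) are equivalent by Proposition~\ref{prop:class}. If $\psi$ is as in (3), then $\psi\times\psi:D\oplus D\to\Omega_2$ is a linearization, so (3) implies (4). The two remaining implications are proved below.

\subsection{Exponential map of multiplicative sprays}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
We use the exponential map of a spray, as in \cite{CMaS}. On the object $D\times_X^{q,\ta}\Omega$, consider
\[
Z(d,g)=\bigl(S(d),\,d\bullet 0_g\bigr).
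\]
This is tangent to the fibre product because $Tq(S(d))=\rho(d)=T\ta(d\bullet0_g)$. It is a composite of morphisms, hence a multiplicative vector field.

Let $(a(t),g(t))$ be the integral curve starting at $(d,1_{q(d)})$, and put $\psi(d)=g(1)$. Since $Z$ vanishes where $d=0$, the map $\psi$ is defined near $X$ and is the identity on $X$. By (P4) it is a morphism on an open subobject. Since $T\so(d\bullet 0_g)=0$, we have $\so\circ\psi=q$.

As $S$ is quadratic, $(\lambda a(\lambda t),g(\lambda t))$ is also an integral curve. Thus $\psi(td)=g(t)$, whose velocity at $t=0$ is $d$. So $\psi$ induces the identity on the normal bundle, and its germ is a linearization.
\end{proof}

\subsection{From composable pairs to sprays}

\begin{proof}[Proof of $(4)\Rightarrow(2)$]
By Lemma~\ref{lem:euler}, there is a germ $E$ of multiplicative Euler-like vector field on $\Omega_2$.

\medskip\noindent\textbf{Step 1.} (A linearization that preserves $\so$ to first order)
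Let $p_1,p_2:\Omega_2\to\Omega$ be the projections, and consider the morphisms
\[
i_1(g)=(g,1_{\so(g)}),\qquad i_2(g)=(1_{\so(g)},g),\qquad i_3(g)=(g,g).
\]
Since $p_1i_1=p_2i_2=p_1i_3=\mathrm{id}$, the formula
\[
E'=Tp_1\circ E\circ i_1+Tp_2\circ E\circ i_2-Tp_1\circ E\circ i_3
\]
defines a germ of multiplicative vector field on $\Omega$ that vanishes on $X$.

Write $T\Omega|_X=TX\oplus D$ and $T\Omega_2|_X=TX\oplus D\oplus D$. Then
\[
N_E(0,d_1,d_2)=(\ell(d_1,d_2),d_1,d_2)
\]
for a linear map $\ell:D\oplus D\to TX$. Therefore
\[
N_{E'}(0,d)=\bigl(\ell(d,0)+\ell(0,d)-\ell(d,d),\,d\bigr)=(0,d).
\]
So $E'$ is Euler-like and $\operatorname{im}N_{E'}=D$. Put $f_t(d)=\psi_{E'}(td)$. By Lemma~\ref{lem:euler}, this is a family of morphisms, defined near any given point for small $t$. It satisfies $f_0=q$ and $\dot f_0(d)=d\in\ker T\so$.

\medskip\noindent\textbf{Step 2.} (Removing the transverse acceleration)
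The maps $c_t=1\circ\so\circ f_t:D\to\Omega$ are morphisms, and $\dot c_0=0$. Hence $\dot c_t=t\,b_t$ for a smooth family $b_t:D\to T\Omega$, and $b_0$ is a morphism by (P2) and (P3). Define
\[
\sigma(d)=\frac{\partial}{\partial t}\Big|_{0}\dot f_t(d)-\frac{\partial}{\partial t}\Big|_{0}\bigl(d+t\,b_0(d)\bigr)\ \in\ T_d(T\Omega).
\]
By (P2) and (P3) again, $\sigma:D\to TT\Omega$ is a morphism.

Choose coordinates $(x,y)$ on $\Omega$ in which $\so(x,y)=x$ and $X=\{y=0\}$. Then
\[
f_t(d)=\bigl(x+\tfrac{t^2}{2}\beta(d),\ td+\tfrac{t^2}{2}\Gamma(d)\bigr)+O(t^3),
\]
with $\beta$ and $\Gamma$ quadratic in $d$, and $b_0(d)=(\beta(d),0)$. So $\sigma(d)$ is the derivative at $t=0$ of the velocity of the curve $t\mapsto(x,\,td+\frac{t^2}{2}\Gamma(d))$. This curve lies in a fibre of $\so$, and thus $\sigma(d)\in T_d(\ker T\so)$.

\medskip\noindent\textbf{Step 3.} (The spray)
Put $S=T\tau\circ\sigma$. This is a morphism, and it is a vector field on $D$ because $\tau(d)=d$. Since $q(\tau(v))=\ta(g)$ for $v\in\ker T_g\so$, we get $Tq(S(d))=T\ta(d)=\rho(d)$. Replacing $d$ by $\lambda d$ replaces $t$ by $\lambda t$ in the curve of Step 2, so $S$ is quadratic. Hence $S$ is a multiplicative spray.
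\end{proof}

\subsection{Pair groupoids}

For pair groupoids, one may replace $\Omega_2$ by $\Omega$ in condition (4).

\begin{prop}\label{prop:pair}
Let $X$ be a Lie groupoid or a Lie algebroid. Then $X\times X$ is linearizable around the diagonal if and only if $\alpha(X\times X)=0$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, take a multiplicative Euler-like vector field and average it with its image under the flip of $X\times X$. Let $\psi$ be the resulting linearization.

Identify the normal bundle with $TX$ by $(v,w)\mapsto v-w$. The flip acts on it by $-1$. By naturality,
\[
\psi(2td)=(c_t(d),c_{-t}(d))
\]
for a family of morphisms $c_t$. As $\psi$ induces the identity on the normal bundle, $\dot c_0(d)=d$. Then $S=\ddot c_0:TX\to TTX$ is a spray, and it is multiplicative by (P3).
\end{proof}

\begin{rmk}\label{rmk:local}
For an LA-groupoid, the arguments of this section involve only a neighbourhood of the units in the base groupoid. They therefore apply to local groupoids, and no integrability assumption is needed.
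\end{rmk}

\section{Morphisms of Lie groupoids}\label{sec:morphisms}

Let $\varphi:\bA\to\bL$ be any morphism of Lie groupoids over the identity of $M$. (If $\varphi$ changes the base, replace $\bL$ by its pullback, provided this is a Lie groupoid.) We write $s,t$ for the source and target maps of $\bA$ and $\bL$, and $A,L$ for their Lie algebroids. The comma double groupoid of $\varphi$ \cite{BM} is
\[
\Omega_\varphi=\{(\gamma',l,\gamma)\in\bA\times\bL\times\bA\mid s(\gamma')=t(l),\ s(\gamma)=s(l)\}.
\]
As an object of $\C$, it is the action groupoid in which $(\gamma',l,\gamma)$ goes from $l$ to $\varphi(\gamma')\,l\,\varphi(\gamma)^{-1}$. As a groupoid over $\bA$, it has $\so=\gamma$, $\ta=\gamma'$ and
\[
(\gamma'',l',\gamma')(\gamma',l,\gamma)=(\gamma'',l'l,\gamma).
\]
Differentiating, $D$ consists of the pairs $(u,\lambda)\in T_\gamma\bA\times L$ with $Ts(u)=\rho_L(\lambda)$. It is the action groupoid of the action
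\[
u\cdot\lambda=T\varphi(u)\bullet\lambda\bullet0_{\varphi(\gamma)^{-1}}
\]
of $T\bA$ on $L$, which appears in \cite[Section 3.2]{LV}. Here $q(u,\lambda)=\gamma$ and $\rho(u,\lambda)=u$.

A linearization as in Theorem~\ref{thm:main}(3) has the form $\psi(u,\lambda)=(\gamma',\psi_0(\lambda),\gamma)$, where $\psi_0:L\to\bL$ is a tubular neighbourhood of $M$ and
\begin{equation}\label{eq:equiv}
\psi_0(u\cdot\lambda)=\varphi(\gamma')\,\psi_0(\lambda)\,\varphi(\gamma)^{-1}.
\end{equation}
This makes sense whether or not a quotient of $\bL$ by $\bA$ exists. For a Lie groupoid pair, \eqref{eq:equiv} shows that $\psi_0$ descends to an equivariant germ of diffeomorphism from $L/A$ to $\bA\backslash\bL$, which inversion identifies with $\bL/\bA$. The next proposition shows that the two Atiyah classes vanish together, so that Theorem~\ref{thm:main} does extend \cite[Theorem 6.1]{LV}.

\begin{prop}\label{prop:compare}
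Let $\varphi$ be the inclusion of a Lie groupoid pair. Then $\alpha(\Omega_\varphi)=0$ if and only if the class $\alpha_{(\bL,\bA)}$ of \cite{LV} vanishes.
\end{prop}

\begin{proof}
Write $p:L\to L/A$, $\lambda\mapsto\ol\lambda$, for the projection. The action of $\bA$ on $L/A$ is $\gamma\ol\lambda=\ol{u\cdot\lambda}$. For fixed $\gamma$ and $\lambda$, the assignment $u\mapsto u\cdot\lambda$ is an affine bijection onto this coset. So $(u,\lambda)\mapsto(\gamma,u\cdot\lambda,\lambda)$ identifies $D$ with the subgroupoid
\[
\{(\gamma,\lambda',\lambda)\mid\ol{\lambda'}=\gamma\ol\lambda\}
\]
of the product of $\bA$ with the pair groupoid of $L$.

A multiplicative spray is therefore of the form $(u,S_0(u\cdot\lambda),S_0(\lambda))$, where $S_0$ is a spray on $L$. Conversely, this formula defines a multiplicative spray exactly when it is tangent to $D$, that is, when $H=Tp\circ S_0$ satisfies
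\begin{equation}\label{eq:H}
H(u\cdot\lambda)=u\cdot H(\lambda).
\end{equation}
On the right, $T\bA$ acts on $T(L/A)$ by the tangent action.

Choose an $L$-connection $\nabla$ on $L/A$ that extends the $A$-action. After subtracting half its torsion, which is a tensor on $L/A$, we may assume that $\nabla_l\ol{l'}-\nabla_{l'}\ol l=\ol{[l,l']}$. Let $h(\lambda,\beta)\in T_\beta(L/A)$ be its horizontal lift. Up to sign, the cocycle $R$ representing $\alpha_{(\bL,\bA)}$ is given by the vertical vector
\[
R(\gamma)(\gamma\ol\lambda,\gamma\beta)=u\cdot h(\lambda,\beta)-h(u\cdot\lambda,\gamma\beta),
\]
see \cite[Section 4.2]{LV}. The tensor $R(\gamma)$ is symmetric, because bisections of $\bA$ take torsion-free connections to torsion-free connections.

Write $H(\lambda)=h(\lambda,\ol\lambda)+\Theta(\lambda)$, where $\Theta:L\to L/A$ is fibrewise quadratic. Every such $\Theta$ comes from some spray $S_0$. Equation \eqref{eq:H} becomes
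\[
\Theta(u\cdot\lambda)-\gamma\,\Theta(\lambda)=R(\gamma)(\gamma\ol\lambda,\gamma\ol\lambda).
\]
When $\gamma$ is a unit, $R(\gamma)=0$, and the equation says that $\Theta$ descends to $L/A$. By polarization, the full equation then says that $R$ is the coboundary of a symmetric tensor. Since $R$ is symmetric, this can be achieved if and only if $R$ is a coboundary.
\end{proof}

\begin{thm}\label{thm:pairs}
Let $(\bL,\bA)$ be a Lie groupoid pair, let $P=\bL/\bA$, and let $G=\bA\ltimes(P\times_MP)$ be the action groupoid of the diagonal action. Then $\alpha_{(\bL,\bA)}=0$ if and only if $G$ is linearizable around its subgroupoid $\bA$.
\end{thm}

\begin{proof}
If the class vanishes, the action on $P$ is linearizable, and so is $G$.

Conversely, let $E$ be a multiplicative Euler-like vector field on $G$, and let $E_0$ be its restriction to the units. Identify $P$ with $\bA\backslash\bL$. Put $Y=\bL\times^{s,s}_M\bL$, and let $f:Y\to P\times_MP$ be the quotient map. Then $(\Omega_\varphi)_2$ is the pullback groupoid of $G$ along $f$, a submanifold of $Y\times G\times Y$.

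The submersion $f$ is the identity on $M$. Near $M$ there are thus coordinates $(x,v,w)$ on $Y$ with $f(x,v,w)=(x,v)$ and $M=\{v=w=0\}$. Gluing the vector fields $E_0+w\partial_w$ with a partition of unity gives an Euler-like lift $E_Y$ of $E_0$.

The triple $(E_Y,E,E_Y)$ is tangent to $(\Omega_\varphi)_2$ and multiplicative, and it vanishes on $\bA$. Its derivative along $\bA$ is a projector with kernel $TM\times T\bA\times TM$, which meets $T(\Omega_\varphi)_2$ in $T\bA$. So it is Euler-like on $(\Omega_\varphi)_2$. We conclude by Lemma~\ref{lem:euler}, Theorem~\ref{thm:main} and Proposition~\ref{prop:compare}.
\end{proof}

\section{Poisson groupoids}\label{sec:poisson}

\subsection{Coisotropic submanifolds}

Let $M$ be a closed coisotropic submanifold of a Poisson manifold $(P,\pi)$. Its conormal bundle $\Lambda$ is a Lie subalgebroid of $T^*P$. Hence the dual bundle $\nu(P,M)$ carries a linear Poisson structure, the linear part of $\pi$. One calls $\pi$ \emph{linearizable} around $M$ if some tubular neighbourhood is a Poisson map. By Theorem~\ref{thm:euler}, this holds if and only if there is an Euler-like vector field $Y$ with $\Lie_Y\pi=-\pi$.

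\begin{prop}\label{prop:moser}
The Poisson structure $\pi$ is linearizable around $M$ if and only if the Lie algebroid $T^*P$ is linearizable around $\Lambda$.
\end{prop}

\begin{proof}
We work on $T^*[1]P$. Its functions are the multivector fields on $P$, and $Q=[\pi,\cdot]$ preserves the canonical symplectic form $\omega$, which has degree one. Let $\epsilon$ be the vector field that counts degrees, so that $\Lie_\epsilon\omega=\omega$ and $[\epsilon,Q]=Q$. A vector field $Y$ on $P$ defines a vector field $\Lie_Y$ on $T^*[1]P$. These are exactly the symplectic vector fields of degree zero. We have
\begin{equation}\label{eq:comm}
[\epsilon+\Lie_Y,Q]=[\pi+\Lie_Y\pi,\,\cdot\,].
\end{equation}

Suppose that $Y=v\partial_v$ in coordinates $(x,v)$ with $M=\{v=0\}$, and that $\Lie_Y\pi=-\pi$. Then $\epsilon+\Lie_Y=v\partial_v+\xi\partial_\xi$, where $\xi$ denotes the momenta of $x$. This is Euler-like along $\Lambda=\{v=\xi=0\}$, and multiplicative by \eqref{eq:comm}. So $T^*P$ is linearizable.

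Conversely, take a linearization of $T^*P$ over a star-shaped neighbourhood of $M$. Let $Z$ be its Euler vector field and $\kappa_t$, $0\le t\le1$, its scalar multiplications. They all commute with $Q$. Put
\[
\theta=\int_0^1\frac1t\,\kappa_t^*(\iota_Z\omega)\,dt .
\]
This $1$-form has degree one, is $Q$-invariant, and has coefficients in the ideal $I$ of $\Lambda$. Since $\kappa_0$ maps into the Lagrangian submanifold $\Lambda$, we get $d\theta=\omega-\kappa_0^*\omega=\omega$.

Define $Z'$ by $\iota_{Z'}\omega=\theta$. Then $Z'$ has degree zero, commutes with $Q$, maps all functions into $I$, and satisfies $\Lie_{Z'}\omega=\omega$. The last property gives $Z'=\epsilon+\Lie_Y$ for some $Y$, and \eqref{eq:comm} gives $\Lie_Y\pi=-\pi$.

Applying $Z'$ to a function on $P$ shows that $Y$ vanishes on $M$. Applying it to a vector field $W$ shows that $W+[Y,W]$ is tangent to $M$. Since $[Y,W]|_M=-N_Y(W)$, the vector field $Y$ is Euler-like.
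\end{proof}

\subsection{Lie bialgebroids}

Let $(\G,\pi)\toto M$ be a Poisson groupoid, possibly local. The conormal bundle $A$ of $M$ is a Lie algebroid, the Lie algebroid of $\G$ is $A^*$, and $(A,A^*)$ is a Lie bialgebroid \cite{MX94}. The cotangent groupoid $T^*\G\toto A$, with the Lie algebroid structure defined by $\pi$, is an LA-groupoid \cite{Mac92,Mac99}.

Its Lie algebroid is $D=T^*A$, which has the following description \cite{MX94,Mac99,Meh}. The graded vector bundle $D[1]\to A[1]$ is $T^*[1](A[1])$. Its fibrewise linear functions are the derivations of $\Gamma(\wedge A^*)$, with degrees raised by one, and $Q$ acts on them by $[d_A,\cdot]$. Up to an overall sign, the anchor is given by
\[
\rho^*(df)=[f,\cdot]_{A^*}\qquad(f\in\Gamma(\wedge A^*)),
\]
where $[\cdot,\cdot]_{A^*}$ is the Schouten bracket of $A^*$. In particular, $\alpha(T^*\G)$ depends only on the bialgebroid. We call it the \emph{Atiyah class of $(A,A^*)$}.

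The bialgebroid is \emph{exact} \cite{LX} if there is $r\in\Gamma(\wedge^2A)$ such that the anchor of $A^*$ is $\rho_A\circ r^\sharp$ and its bracket is
\begin{equation}\label{eq:exact}
[\beta,\beta']_{A^*}=\Lie_{r^\sharp\beta}\beta'-\iota_{r^\sharp\beta'}d_A\beta .
\end{equation}
It is \emph{triangular} if moreover $[r,r]=0$.

\begin{thm}\label{thm:poisson}
Let $\G$ be a Poisson groupoid, and let $(A,A^*)$ be as above.
\begin{enumerate}
\item If the Atiyah class of $(A,A^*)$ vanishes, then $\pi$ is linearizable around $M$.
\item The class vanishes if $(A,A^*)$ is exact.
\item For a Lie bialgebra $(\g,\g^*)$ with double $\mathfrak d$, the class vanishes if and only if the Atiyah class of the Lie algebra pair $(\mathfrak d,\g)$ does.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{thm:main} and Remark~\ref{rmk:local}, the Lie algebroid $T^*\G$ is linearizable around $A$. Apply Proposition~\ref{prop:moser}.

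(2) Let $h$ be the derivation of degree $-1$ from $\Gamma(\wedge A^*)$ to the linear functions on $D[1]$ defined by $h(\beta)=\iota_{r^\sharp\beta}$ for $\beta\in\Gamma(A^*)$. We claim that
\begin{equation}\label{eq:homotopy}
Q\,h(f)+h(d_Af)=[f,\cdot]_{A^*}.
\end{equation}
Both sides are derivations in $f$, so it suffices to check this on generators. For $f\in C^\infty(M)$, both sides equal $\iota_{r^\sharp d_Af}$. For $f=\beta\in\Gamma(A^*)$, we have $Q\,h(\beta)=\Lie_{r^\sharp\beta}$. The derivation $h(d_A\beta)$ kills functions and sends $\beta'$ to $-\iota_{r^\sharp\beta'}d_A\beta$. So the claim follows from \eqref{eq:exact}.

After changing the sign of $h$ if necessary, the left-hand side of \eqref{eq:homotopy} is $\rho^*(df)$. Use a connection on $D[1]\to A[1]$ to lift $h$ to a quadratic vector field $H$ of degree $-1$ on $D[1]$ with $H(q^*f)=h(f)$. Then $S=[Q,H]$ is quadratic, has degree zero, and satisfies $S(q^*f)=\rho^*(df)$. It is thus a spray. It is multiplicative because $[Q,[Q,H]]=0$.

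(3) Invariant $1$-forms identify $T^*G^*$ with the action algebroid $\g\ltimes G^*$ of the dressing action, in such a way that $\so$ is the projection onto $\g$. Condition (3) of Theorem~\ref{thm:main} therefore says that the dressing action is linearizable. Near the unit, this is the action of $\g$ on the local homogeneous space of $(\mathfrak d,\g)$. By \cite[Theorem 7.4]{LV}, it is linearizable if and only if the Atiyah class of that pair vanishes.
\end{proof}

Items (1) and (3) answer the question of \cite[Section 8.1]{LV}.

\subsection{Products}

For a Poisson manifold $(M,\pi)$, the pair groupoid $M\times\ol M$ is a Poisson groupoid with $A=T^*M$ and $A^*=TM$.

\begin{thm}\label{thm:product}
The Poisson manifold $M\times\ol M$ is linearizable around the diagonal if and only if the Atiyah class of $(T^*M,TM)$ vanishes. Equivalently, the Lie algebroid $T^*M$ admits an infinitesimally multiplicative connection in the sense of \cite{PSV}.
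\end{thm}

\begin{proof}
The map $(\xi,\eta)\mapsto(\xi,-\eta)$ identifies the LA-groupoid $T^*(M\times\ol M)$ with the pair groupoid of the Lie algebroid $T^*M$. Apply Propositions~\ref{prop:moser} and~\ref{prop:pair}, and Remark~\ref{rmk:known}.
\end{proof}

\begin{cor}
If $M\times\ol M$ is linearizable around the diagonal, then the symplectic foliation $\mathcal F$ is regular and its Molino class vanishes.
\end{cor}

\begin{proof}
Regularity is proved in \cite{Sm}. A multiplicative spray on $T(T^*M)$ covers a spray $S_0$ on $TM$. By (P4), the flow of $S_0$ preserves the image of the anchor of the Lie algebroid $T(T^*M)\to TM$.

In a foliation chart $p:U\to U/\mathcal F$, this image is tangent to the fibres of $Tp$ and spans their tangent spaces. So $S_0$ projects to sprays on the local leaf spaces, and these agree on overlaps. They define a projectable connection on $TM/T\mathcal F$, and the Molino class is the obstruction to the existence of such a connection.
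\end{proof}

By \cite[Section 8.2]{LV}, the holonomy of every leaf is then linearizable. The Reeb foliation of $S^3$, with a leafwise area form, is thus a regular Poisson manifold $M$ for which $M\times\ol M$ is not linearizable.

\section{Examples and applications}\label{sec:examples}

\subsection{Lie group pairs}

\begin{ex}\label{ex:one}
Two factors are needed in Theorem~\ref{thm:pairs}. Let $\bL$ be the group of transformations $(t,v)\mapsto(t+t_0,v+p(t))$ of $\R^2$, where $p$ is a polynomial of degree at most $2$. The stabilizer $\bA$ of the origin is $\R^2$, acting by
\[
(a,b)\cdot(t,v)=(t,\,v+at+bt^2).
\]
The element $(0,1)$ acts nontrivially and has trivial linear part, so the Atiyah class is nonzero. Nevertheless, $(a,b;t,v)\mapsto(a+bt,b;t,v)$ is an isomorphism from $\bA\ltimes\bL/\bA$ onto its linear model.
\end{ex}

\begin{ex}\label{ex:invariant}
Let $\bL$ be the group of transformations $(t,v)\mapsto(t+t_0,v+at+v_0)$ of $\R\times S^1$. It preserves the flat connection, so the Atiyah class vanishes. The stabilizer $\bA=\R$ of the origin has only compact orbits. In the linear model, orbits with $t\ne0$ are free. So no invariant neighbourhood of $0$ embeds equivariantly in $\bL/\bA$.
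\end{ex}

\subsection{Poisson--Lie groups}

Let $V=\R[x]/(x^n)$ and $W=\R[y]/(y^{n'})$. Consider the nilpotent group $\R\times V\times W$ with product
\[
(t,v,w)(t',v',w')=(t+t',\,v+e^{tx}v',\,w+e^{ty}w').
\]
We regard elements of $V\otimes W$ both as polynomials in $x,y$ and as matrices, indexed from $0$. For $c\in V\otimes W$, put
\[
F(t)=\int_0^te^{s(x+y)}c\,ds,\qquad \pi_c=\sum_{i,j}F_{ij}(t)\,\partial_{v_i}\wedge\partial_{w_j}.
\]
The bivector $\pi_c$ is Poisson because $t$ is a Casimir function and the coefficients depend only on $t$. It is multiplicative because $F(t+t')=F(t)+e^{t(x+y)}F(t')$. Its linear part has matrix $tc$.

\begin{ex}\label{ex:four}
Take $n=1$, $n'=2$ and $c=1$. Then
\[
\pi_c=\partial_{v_0}\wedge\bigl(t\,\partial_{w_0}+\tfrac{t^2}{2}\,\partial_{w_1}\bigr).
\]
Replacing $w_1$ by $w_1-\frac t2w_0$ makes it linear. On the other hand, the left-invariant form $dw_1-t\,dw_0$ gives the dressing vector field $\frac{t^2}{2}\partial_{v_0}$, which is nonzero and has zero linear part. So the dressing action is not linearizable, and the Atiyah class is nonzero. The converse of Theorem~\ref{thm:poisson}(1) is therefore false.
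\end{ex}

\begin{thm}\label{thm:order}
For every $m\geq0$ there is a nilpotent Poisson--Lie group of dimension $4m+5$ whose Poisson structure agrees with its linear part through degree $m+2$ in suitable coordinates, and which is neither smoothly nor formally linearizable.
\end{thm}

\begin{proof}
Take $n=n'=2m+2$ and
\[
c=x^m+\varepsilon\sum_{i<m}x^iy^{m-i},
\]
with $\varepsilon\neq0$ small. The matrix $c$ has rank $m+1$. Since $c$ is homogeneous of degree $m$, we have $F_{ij}=0$ for $i+j<m$, and otherwise
\begin{equation}\label{eq:hom}
F_{ij}(t)=F_{ij}(1)\,t^{\,i+j-m+1}.
\end{equation}

For $\varepsilon=0$ and $0\le i,j\le m+1$,
\[
F_{m+i,j}(1)=\frac{1}{i!\,j!\,(i+j+1)} .
\]
Up to invertible diagonal factors this is a Hilbert matrix of size $m+2$, so it is invertible. It remains so for small $\varepsilon$. By \eqref{eq:hom}, $\rk F(t)\ge m+2$ for all $t\ne0$. Hence $\wedge^{m+2}\pi_c$ is a nonzero polynomial multivector, whereas the same power of the linear part is zero. This excludes smooth and formal linearizability.

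Now write $F(t)/t$ in blocks, the first block having indices at most $m$:
\[
\frac{F(t)}{t}=\begin{pmatrix}a&b\\ b'&e\end{pmatrix}.
\]
At $t=0$ this is $c=\diag(a_0,0)$. The matrix $a(t)$ is anti-triangular with the same anti-diagonal as $a_0$, so it is invertible. Let $\Sigma=e-b'a^{-1}b$. By \eqref{eq:hom}, $\Sigma_{ij}(t)=\Sigma_{ij}(1)\,t^{\,i+j-m}$ for $i,j>m$, so that $\Sigma(t)=O(t^{m+2})$. We have
\[
\frac{F(t)}{t}=U_1\begin{pmatrix}a_0&0\\0&\Sigma\end{pmatrix}U_2,\qquad
U_1=\begin{pmatrix}aa_0^{-1}&0\\ b'a_0^{-1}&1\end{pmatrix},\quad
U_2=\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix},
\]
with $U_1(0)=U_2(0)=1$. Since $t$ is a Casimir function, the change of coordinates
\[
(t,v,w)\mapsto\bigl(t,\ U_1(t)^{-1}v,\ (U_2(t)^{\mathsf T})^{-1}w\bigr)
\]
replaces $F$ by $U_1^{-1}FU_2^{-1}=tc+O(t^{m+3})$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Alekseev and E. Meinrenken, \emph{Linearization of Poisson Lie group structures}, J. Symplectic Geom. 14 (2016); arXiv:1312.1223.

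\bibitem{Bah} A. Bahayou, \emph{Midpoint reconstruction and a Pfaffian criterion for Poisson linearization}, arXiv:2612.12900.

\bibitem{BSSX} R. Bandiera, S. Seol, M. Sti\'enon and P. Xu, \emph{Kapranov $L_\infty[1]$ algebras}, arXiv:2509.26341.

\bibitem{BV} P. Batakidis and Y. Voglaire, \emph{Atiyah classes and dg-Lie algebroids for matched pairs}, arXiv:1601.06254.

\bibitem{BM} R. Brown and K. Mackenzie, \emph{Determination of a double Lie groupoid by its core diagram}, J. Pure Appl. Algebra 80 (1992).

\bibitem{BCH} H. Bursztyn, A. Cabrera and M. del Hoyo, \emph{Vector bundles over Lie groupoids and algebroids}, Adv. Math. 290 (2016).

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).

\bibitem{CMaS} A. Cabrera, I. M\u{a}rcu\c{t} and M. A. Salazar, \emph{On local integration of Lie brackets}, arXiv:1703.04411.

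\bibitem{Cal} D. Calaque, \emph{A PBW theorem for inclusions of (sheaves of) Lie algebroids}, Rend. Semin. Mat. Univ. Padova 131 (2014).

\bibitem{CSX} Z. Chen, M. Sti\'enon and P. Xu, \emph{From Atiyah classes to homotopy Leibniz algebras}, Comm. Math. Phys. 341 (2016).

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, \emph{Deformations of Lie groupoids}, Int. Math. Res. Not. (2020).

\bibitem{CM} M. Crainic and I. Moerdijk, \emph{Deformations of Lie brackets: cohomological aspects}, J. Eur. Math. Soc. 10 (2008).

\bibitem{FM} R. L. Fernandes and I. M\u{a}rcu\c{t}, \emph{Poisson geometry around Poisson submanifolds}, arXiv:2205.11457.

\bibitem{LSX} C. Laurent-Gengoux, M. Sti\'enon and P. Xu, \emph{Poincar\'e--Birkhoff--Witt isomorphisms and Kapranov dg-manifolds}, arXiv:1408.2903.

\bibitem{LV} C. Laurent-Gengoux and Y. Voglaire, \emph{Invariant connections and PBW theorem for Lie groupoid pairs}, Pacific J. Math. 303 (2019). Numbering follows the arXiv version.

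\bibitem{Liao} H.-Y. Liao, \emph{Atiyah classes and Todd classes of pullback dg Lie algebroids associated with Lie pairs}, arXiv:2211.03273.

\bibitem{LX} Z.-J. Liu and P. Xu, \emph{Exact Lie bialgebroids and Poisson groupoids}, Geom. Funct. Anal. 6 (1996).

\bibitem{Mac92} K. Mackenzie, \emph{Double Lie algebroids and second-order geometry, I}, Adv. Math. 94 (1992).

\bibitem{Mac99} K. Mackenzie, \emph{On symplectic double groupoids and the duality of Poisson groupoids}, Internat. J. Math. 10 (1999).

\bibitem{Mac05} K. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, Cambridge University Press, 2005.

\bibitem{MX94} K. Mackenzie and P. Xu, \emph{Lie bialgebroids and Poisson groupoids}, Duke Math. J. 73 (1994).

\bibitem{MX98} K. Mackenzie and P. Xu, \emph{Classical lifting processes and multiplicative vector fields}, Quart. J. Math. 49 (1998).

\bibitem{Meh} R. Mehta, \emph{$Q$-algebroids and their cohomology}, J. Symplectic Geom. 7 (2009).

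\bibitem{MSX} R. Mehta, M. Sti\'enon and P. Xu, \emph{The Atiyah class of a dg-vector bundle}, C. R. Math. Acad. Sci. Paris 353 (2015).

\bibitem{Mei} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, arXiv:2001.10518.

\bibitem{PSV} F. Pugliese, G. Sparano and L. Vitagliano, \emph{Multiplicative connections and their Lie theory}, arXiv:2011.04597.

\bibitem{SSX} S. Seol, M. Sti\'enon and P. Xu, \emph{Dg manifolds, formal exponential maps and homotopy Lie algebras}, arXiv:2106.00812.

\bibitem{Sm} W. Smilde, \emph{Linearization of Poisson groupoids}, arXiv:2108.11491.

\bibitem{Wang} H.-C. Wang, \emph{On invariant connections over a principal fibre bundle}, Nagoya Math. J. 13 (1958).

\end{thebibliography}

\end{document}
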